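\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\bK}{\mathbf K}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\arccosh}{arccosh}

\title{Rational Sphere Maps with a Prescribed Denominator:\\
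A Pencil Criterion and Sharp Degree Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the denominators of rational sphere maps of any given degree
$d$ in any source dimension $n\geq2$. A polynomial $g$ of degree at most $d$
occurs if and only if some column of polynomials of degree less than $d$,
coprime to $g$, is fixed modulo $g$ by a strictly contractive linear pencil.
We then apply this criterion to
\[
g_\sigma(z)=1+\sigma_1z_1^2+\cdots+\sigma_nz_n^2.
\]
In two variables we find the sharp parameter region in every degree: the least
possible degree is $\lfloor\nu\rfloor+1$, where $\nu$ is an explicit ratio of
elliptic integrals. The case $d=3$ is a recent theorem of Danielsen-Jensen,
Grundmeier, Al Helal, Kunz, Lebl, Xiao, and Zhu. In degree three we find the
sharp region in every dimension, answering a question of Lebl. For equal
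parameters, the threshold for all $n$ and $d$ is the largest zero of a
Gegenbauer polynomial. For arbitrary parameters, we determine the least degree
up to a factor depending only on $n$.
\end{abstract}

\section{Introduction}

One way to study proper holomorphic maps $F\colon\B^n\to\B^N$ is through their
poles. Throughout, $n\geq2$. By a theorem of Forstneri\v c \cite{F}, such a map
is rational once it is smooth enough up to the boundary. By a theorem of Cima
and Suffridge \cite{CS}, its denominator then has no zero on the closed ball.
In the other direction, Catlin and D'Angelo \cite{CD} showed that every
polynomial without zeros on the closed ball is such a denominator, provided
the degree and the target dimension may be large; see also \cite{DBook}. We ask
which degrees are possible.

Let $P=(p_1,\ldots,p_N)^t$ be a polynomial map and $g$ a nonzero polynomial. We
call $P/g$ a \emph{sphere map} if $\|P\|^2=|g|^2$ on $\partial\B^n$. It is
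\emph{reduced} if no nonconstant factor of $g$ divides all the $p_i$, and
\emph{pointed} if $P(0)=0$. Its degree is $\max\{\deg P,\deg g\}$. The target
dimension $N$ is unrestricted. For nonconstant $g$, put
\[
D(g)=\text{the least degree of a reduced sphere map with denominator }g,
\]
with $D(g)=\infty$ if there is no such map.

Lebl \cite{L} proved that, up to automorphisms of the two balls, every map of
degree three is pointed and has denominator
\[
g_\sigma(z)=1+\sum_{j=1}^n\sigma_jz_j^2,\qquad\sigma_j\geq0.
\]
He asked which $\sigma$ occur. D'Angelo had studied the case $n=2$,
$\sigma_1=\sigma_2$. There degree three is possible for $\sigma_1<\sqrt3/2$,
and the required degree tends to infinity as $\sigma_1\to1$
\cite[Section~2.14]{DBook}. Danielsen-Jensen, Grundmeier, Al Helal, Kunz, Lebl,
Xiao, and Zhu \cite[Theorem~1.1]{Seven} answered Lebl's question for $n=2$.
The pairs that occur in degree three are those with $\sigma_1,\sigma_2<1$ and
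\begin{equation}\label{eq:known}
\sqrt{1-\sigma_1^2}+\sqrt{1-\sigma_2^2}>1.
\end{equation}
For $n\geq3$, still in degree three, they gave a sufficient condition that is
not necessary, and they found the threshold $\sqrt{3/(n+2)}$ for equal
parameters.

Our first theorem places no restriction on the dimension, the degree, or the
form of the denominator.

\begin{theorem}[Pencil criterion]\label{thm:pencil}
Let $g$ be a nonconstant polynomial on $\C^n$, and let $d\geq\deg g$. The
following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $D(g)\leq d$.
\item There are square matrices $A_1,\ldots,A_n$ and a column $h$ of
polynomials of degree at most $d-1$ such that no nonconstant factor of $g$
divides all entries of $h$, and
\[
\sum_{j=1}^nA_jA_j^*<I,\qquad h\equiv\sum_{j=1}^nz_jA_jh\pmod g.
\]
\item There is a reduced sphere map $P/g$ with $\deg P=d$, which is pointed if
$d>\deg g$.
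\end{enumerate}
\end{theorem}

For irreducible $g$, condition (2) says that a generalized eigenvalue
$\lambda_d(g)$ exceeds one; see Corollary~\ref{cor:eigenvalue}. Pencils of this
kind are familiar in operator theory. Grinshpan, Kaliuzhnyi-Verbovetskyi,
Vinnikov, and Woerdeman \cite{GKVW} proved that a polynomial without zeros on
the closed ball divides $\det(I-\sum z_jA_j)$ for some row contraction, with no
control of degrees. The substance of Theorem~\ref{thm:pencil} is that no degree
is lost in either direction and that the contraction is strict.

We next compute the eigenvalue for $g_\sigma$ in two variables. For
$0<\sigma_1,\sigma_2<1$, set
\begin{equation}\label{eq:nu}
c_j=\frac{\sigma_j}{\sqrt{1-\sigma_j^2}},\qquad
\omega(t)=\frac1{\sqrt{(t^2+c_1^2)(t^2+c_2^2)}},\qquad
\nu(\sigma_1,\sigma_2)=\frac{\int_0^\infty\omega(t)\,dt}{\int_0^1\omega(t)\,dt}.
\end{equation}

\begin{theorem}[Two variables, every degree]\label{thm:two}
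Let $n=2$ and $0<\sigma_1,\sigma_2<1$. A reduced sphere map of degree $d$ with
denominator $g_\sigma$ exists if and only if
\[
\nu(\sigma_1,\sigma_2)<d.
\]
For $d\geq3$ it can be chosen pointed. In particular,
$D(g_\sigma)=\lfloor\nu(\sigma_1,\sigma_2)\rfloor+1$.
\end{theorem}

The omitted parameters are elementary; see Section~\ref{sec:quadrics}. The
region for $d=2$ is $\sigma_1^2+\sigma_2^2<1$, the region for $d=3$ is
\eqref{eq:known}, and the region for $d=4$ is
\begin{equation}\label{eq:four}
(\sigma_1^2+\sigma_2^2-1)\sqrt{2+2(\sigma_1^2-\sigma_2^2)^2}
<1-(\sigma_1^2-\sigma_2^2)^2.
\end{equation}
In each degree, the boundary curve $\nu=d$ is a Poncelet closure condition.

The next theorem answers Lebl's question in all dimensions. For
$s\in(0,\infty)^n$, put
\begin{equation}\label{eq:fi}
f_i(s)=\sigma_i^2+\sum_{j\neq i}\frac{s_i}{s_i+2s_j}\,\sigma_j^2,
\qquad1\leq i\leq n.
\end{equation}

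\begin{theorem}[Degree three, every dimension]\label{thm:three}
Let $\sigma_1,\ldots,\sigma_n\geq0$. A reduced pointed sphere map of degree
three with denominator $g_\sigma$ exists if and only if some
$s\in(0,\infty)^n$ satisfies
\begin{equation}\label{eq:three}
f_i(s)<1,\qquad1\leq i\leq n.
\end{equation}
If all $\sigma_j$ are positive, the system $f_1(s)=\cdots=f_n(s)$ has exactly
one positive solution up to scaling, and \eqref{eq:three} is solvable if and
only if the common value $\theta(\sigma)$ is less than one.
\end{theorem}

Finally, we let $n$ and $d$ vary together. Let $\xi_{n,d}$ be the largest zero
of the Gegenbauer polynomial of degree $d$ for the weight $(1-t^2)^{(n-3)/2}$
on $[-1,1]$. For example, $\xi_{2,d}=\cos(\pi/2d)$ and
$\xi_{n,3}=\sqrt{3/(n+2)}$.

\begin{theorem}\label{thm:higher}
Let $1>\sigma_1\geq\cdots\geq\sigma_n\geq0$, with $\sigma_2>0$.
\begin{enumerate}[label=\textup{(\arabic*)}]
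\item If $\sigma_1=\cdots=\sigma_n$ and $d\geq2$, then $D(g_\sigma)\leq d$ if
and only if $\sigma_1<\xi_{n,d}$.
\item There is a constant $C_n$, depending only on $n$, such that
\[
\nu(\sigma_1,\sigma_2)<D(g_\sigma)\leq C_n\,\nu(\sigma_1,\sigma_2).
\]
\item If $\sigma_1\to1$ with the other parameters fixed, then
\[
D(g_\sigma)\sim\frac{\log\bigl(1/(1-\sigma_1)\bigr)}{2\arccosh(1/\sigma_2)}.
\]
\end{enumerate}
\end{theorem}

For $n\geq3$, $d\geq4$, and unequal positive parameters, we do not obtain a
closed formula for the region. There our results are the exact criterion of
Theorem~\ref{thm:pencil} and the estimates above. We do not minimize the target
dimension.

Section~\ref{sec:pencil} proves the pencil criterion and gives a test for
evaluating $\lambda_d$. Sections~\ref{sec:two}, \ref{sec:three}, and
\ref{sec:higher} use that test to prove Theorems~\ref{thm:two},
\ref{thm:three}, and \ref{thm:higher}, in this order.

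\section{The pencil formulation}\label{sec:pencil}

Write $r=\|z\|^2$, and let $\cP_m$ be the space of polynomials of degree at
most $m$. For a finite-dimensional complex vector space $U$, let $\Herm(U)$ be
the real span of the tensors $|u|^2=u\otimes\bar u$. A basis of $U$ identifies
it with a space of Hermitian matrices. We write $X\succeq0$ if
$X=\sum|u_i|^2$. The \emph{range} of $X$ is then the span of the $u_i$, and
$X\succ0$ means that this range is $U$. A linear map $T$ acts by
$T|u|^2T^*=|Tu|^2$. For a column $a$ with entries in $U$, put
$\|a\|^2=\sum|a_i|^2\in\Herm(U)$.

The elements of $\Herm(\cP_m)$ are real polynomials in $z,\bar z$, and
$\succeq$ refers to their coefficient matrices. An inequality \emph{modulo} a
subspace $E$ is an inequality in $\Herm(\cP_m/E)$. We use the
finite-dimensional form of Douglas's lemma \cite{Douglas}.

\begin{lemma}\label{lem:douglas}
Let $a,b$ be columns with entries in $U$, and let $c>0$. Then
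$\|a\|^2\preceq c^2\|b\|^2$ if and only if $a=Ab$ for a constant matrix $A$
with $\|A\|\leq c$.
\end{lemma}

\begin{proof}
Write $a=\alpha e$ and $b=\beta e$, where the column $e$ is a basis of $U$. The
inequality says that $\alpha^*\alpha\leq c^2\beta^*\beta$. This holds exactly
when $\beta x\mapsto\alpha x$ is a well-defined map of norm at most $c$.
\end{proof}

Let $E\subset\cP_d$ be a subspace. Call a column $h$ with entries in
$\cP_{d-1}$ \emph{contractive modulo $E$} if
\[
h\equiv A(z\otimes h)=\sum_jz_jA_jh\pmod E
\]
for some $A=(A_1\ \cdots\ A_n)$ with $\|A\|<1$. By Lemma~\ref{lem:douglas},
this is equivalent to
\begin{equation}\label{eq:contractive}
(r-\lambda)\|h\|^2\succeq0\quad\text{modulo }E,\qquad\text{for some }\lambda>1.
\end{equation}
When $E=g\cP_{d-\deg g}$, we say \emph{modulo $g$}.

\subsection{Proof of the criterion}

We first build a numerator from a pencil.

\begin{lemma}[Realization]\label{lem:realization}
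Condition \textup{(2)} of Theorem~\ref{thm:pencil} implies condition
\textup{(3)}. It also implies that $g$ has no zero on $\overline{\B^n}$.
\end{lemma}

\begin{proof}
Put $m=d-\deg g$ and write $h=A(z\otimes h)+gb$, where $\deg b\leq m$. If
$g(\zeta)=0$ and $h(\zeta)\neq0$, then $\|A\|\,\|\zeta\|\geq1$. By coprimality,
such points are dense in $\{g=0\}$. Hence $g$ has no zero on the closed ball.

If $m=0$, put $\Phi=1$. If $m>0$, replace $h$ by $h-h(0)g/g(0)$, so that
$h(0)=0$ and $b(0)=0$, and put
\[
\Phi=m^{-1/2}\bigl(z\oplus z^{\otimes2}\oplus\cdots\oplus z^{\otimes m}\bigr).
\]
In both cases $\|\Phi\|=1$ on the sphere and $b=B\Phi$ for a constant matrix
$B$. Choose $t>0$ so small that $C=(A\ \ tB)$ has norm less than one, and set
\[
\Xi=(t\,z\otimes h)\oplus g\Phi,\qquad P=(I-C^*C)^{1/2}\,\Xi.
\]
Since $C\Xi=th$, we have
\[
\|P\|^2=t^2(r-1)\|h\|^2+|g|^2\|\Phi\|^2,
\]
which equals $|g|^2$ on the sphere. The entries of $P$ and of $\Xi$ span the
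same space. Therefore $\deg P=d$, and $P(0)=0$ if $m>0$. An irreducible factor
of $g$ dividing $P$ would divide $z_1h$ and $z_2h$, and hence $h$. Thus $P/g$
is reduced.
\end{proof}

For the converse, let $P/g$ be a sphere map of degree at most $d$. A polynomial
vanishing on the sphere is divisible by $r-1$, so
\begin{equation}\label{eq:quotient}
\|P\|^2-|g|^2=(r-1)Q,\qquad Q\in\Herm(\cP_{d-1}).
\end{equation}
This is D'Angelo's quotient form \cite{DClass}. It nearly gives
\eqref{eq:contractive}, but $Q$ may be indefinite, and we need $\lambda>1$. The
next lemma deals with both difficulties.

\begin{lemma}[Maximum principle]\label{lem:maximum}
Given \eqref{eq:quotient}, there is $\lambda>1$ with the following property.
Let $T_1,\ldots,T_n$ be operators on a finite-dimensional Hilbert space $U$,
and let $\pi\colon\cP_d\to U$ be linear. If
\[
\pi g=0,\qquad\pi(z_jf)=T_j\pi f\quad(f\in\cP_{d-1}),\qquad
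\sum_jT_j^*T_j\leq\lambda I,
\]
then $\pi Q\pi^*\preceq0$.
\end{lemma}

\begin{proof}
At first assume only the first two conditions. Put
\[
\widehat Q=\pi Q\pi^*,\qquad K=\sum_i|\pi p_i|^2,\qquad
\Psi(X)=\sum_jT_jXT_j^*.
\]
Applying $\pi$ to \eqref{eq:quotient} gives
\begin{equation}\label{eq:stein}
\Psi(\widehat Q)-\widehat Q=K.
\end{equation}
Write $Q=\sum_{|\beta|<d}Q_\beta(z)\bar z^\beta$. Comparing coefficients of
$\bar z^\beta$ in \eqref{eq:quotient} shows that
\[
Q_\beta-\sum_{j:\,\beta_j>0}z_jQ_{\beta-e_j}
\]
is a linear combination of $g,p_1,\ldots,p_N$. By induction on $|\beta|$, each
$\pi Q_\beta$ is a linear combination of the vectors
$T_{j_1}\cdots T_{j_m}\pi p_i$ with $0\leq m<d$. The coefficients do not depend
on $U$, $\pi$, or the $T_j$.

The coefficient matrix of $\sum_\beta|Q_\beta|^2$ is the square of that of $Q$.
Hence $Q\preceq c\sum_\beta|Q_\beta|^2$ for some $c>0$.
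Lemma~\ref{lem:douglas} now gives
\begin{equation}\label{eq:domination}
\widehat Q\preceq C\sum_{m=0}^{d-1}\Psi^m(K),
\end{equation}
where $C>0$ depends only on $P$, $g$, and $d$.

Choose $1<\lambda<\mu$ with $C(\mu^d-1)\leq1$, and assume the third condition.
Then $\tr\Psi(X)\leq\lambda\tr X$ for $X\succeq0$, so the series
\[
G=(\mu-\Psi)^{-1}=\sum_{l\geq0}\mu^{-l-1}\Psi^l
\]
converges. The map $G$ preserves $\succeq$, and shifting the index gives
$G(\Psi^m(K))\preceq\mu^mG(K)$. By \eqref{eq:stein},
$(\mu-\Psi)\widehat Q=(\mu-1)\widehat Q-K$. Using \eqref{eq:domination}, we
obtain
\[
\widehat Q=(\mu-1)G(\widehat Q)-G(K)
\preceq\bigl(C(\mu^d-1)-1\bigr)G(K)\preceq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pencil}]
Clearly (3) implies (1), and Lemma~\ref{lem:realization} shows that (2) implies
(3). Assume (1), and let $P/g$ be a reduced sphere map of degree at most $d$.

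Let $V\subset\cP_{d-1}$ be spanned by the entries of all columns that are
contractive modulo $g$. A direct sum of contractive columns is contractive. We
may therefore choose a single one, $h\equiv A(z\otimes h)$, whose entries span
$V$. We must show that $h$ is coprime to $g$. Put
\[
E=g\cP_{d-\deg g}+z_1V+\cdots+z_nV,
\]
and note that $V\subset E$.

\medskip\noindent\textbf{Claim.}
If $h'$ is contractive modulo $E$, then its entries lie in $V$.

\smallskip
Indeed, $h'\equiv A'(z\otimes h')+B(z\otimes h)$ modulo $g$, for some $B$ and
some $A'$ with $\|A'\|<1$. The matrix
$\left(\begin{smallmatrix}A&0\\ \epsilon B&A'\end{smallmatrix}\right)$ has norm
less than one for small $\epsilon>0$. Thus $h\oplus\epsilon h'$ is contractive
modulo $g$, which proves the claim.
\medskip

Taking $A'=0$ gives $E\cap\cP_{d-1}=V$. Hence $U=\cP_{d-1}/V$ is a subspace of
$U'=\cP_d/E$, and multiplication by $z_j$ induces a map $Z_j\colon U\to U'$. If
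$U=0$, then $1\in V$ and we are done.

Otherwise, take $\lambda>1$ from Lemma~\ref{lem:maximum}, and define traces
using any bases. By the claim and \eqref{eq:contractive}, the compact convex
set
\[
\Bigl\{\sum_jZ_jXZ_j^*-\lambda X:\ X\in\Herm(U),\ X\succeq0,\ \tr X=1\Bigr\}
\]
does not meet the positive semidefinite cone of $\Herm(U')$. Some linear
functional $L$ is therefore negative on this set and nonnegative on the cone.
After adding a small multiple of the trace to $L$, the formula
$\|u\|_L^2=L(|u|^2)$ defines a Hilbert norm on $U'$ such that
\[
\sum_j\|Z_ju\|_L^2\leq\lambda\|u\|_L^2,\qquad u\in U.
\]
Let $\Pi\colon U'\to U$ be the orthogonal projection for this norm. Apply
Lemma~\ref{lem:maximum} with $T_j=\Pi Z_j$ and $\pi f=\Pi(f+E)$. Since $\pi$
restricts to the quotient map on $\cP_{d-1}$, we conclude that $Q\preceq0$
modulo $V$.

Suppose that an irreducible factor $\phi$ of $g$ divides every entry of $h$. At
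a zero $\zeta$ of $\phi$, all members of $V$ vanish, so
$Q(\zeta,\bar\zeta)\leq0$. If also $\|\zeta\|>1$, then \eqref{eq:quotient}
forces $P(\zeta)=0$. Because $n\geq2$, the irreducible hypersurface
$\{\phi=0\}$ is unbounded. Thus $P$ vanishes on a nonempty open part of it, and
$\phi$ divides $P$. This contradicts reducedness and proves (2).
\end{proof}

\begin{remark}\label{rem:CS}
The argument assumes nothing about the zeros of $g$. Together with
Lemma~\ref{lem:realization}, it gives another proof of the theorem of Cima and
Suffridge \cite{CS} that a reduced denominator has no zero on the closed ball.
\end{remark}

\subsection{The associated eigenvalue}

Suppose now that $g$ is irreducible. Let $U_m$ be the image of $\cP_m$ in
$\C[z]/(g)$. Multiplication by $r$ maps $\Herm(U_{d-1})$ to $\Herm(U_d)$.
Define
\[
\lambda_d(g)=\sup\bigl\{\lambda:\ (r-\lambda)X\succeq0\text{ for some nonzero }
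X\succeq0\text{ in }\Herm(U_{d-1})\bigr\}.
\]
A column is coprime to $g$ exactly when it is nonzero modulo $g$. Hence
Theorem~\ref{thm:pencil} and \eqref{eq:contractive} give the following.

\begin{corollary}\label{cor:eigenvalue}
If $g$ is irreducible and $d\geq\deg g$, then $D(g)\leq d$ if and only if
$\lambda_d(g)>1$.
\end{corollary}

A single well-chosen form determines $\lambda_d(g)$ exactly.

\begin{lemma}[Extremal test]\label{lem:test}
Suppose that $X\succ0$ in $\Herm(U_{d-1})$ and $K=(r-\lambda)X\succeq0$. If the
range of $K$ meets $U_{d-1}$ only in $0$, then $\lambda_d(g)=\lambda$.
\end{lemma}

\begin{proof}
Clearly $\lambda_d(g)\geq\lambda$. Choose a projection
$\Pi\colon U_d\to U_{d-1}$ that annihilates the range of $K$. The map
$\Psi(Y)=\Pi(rY)\Pi^*$ preserves $\succeq$, and $\Psi(X)=\lambda X$. Suppose
that $Y\succeq0$ is nonzero and $(r-\lambda')Y\succeq0$. Let $c>0$ be least
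with $Y\preceq cX$. Then
\[
\lambda'Y\preceq\Psi(Y)\preceq c\lambda X.
\]
In particular $\lambda\geq0$, and minimality of $c$ gives
$\lambda'\leq\lambda$.
\end{proof}

\subsection{Quadratic denominators}\label{sec:quadrics}

The substitution $z\mapsto iz$ changes neither $D$ nor $\lambda_d$. In the rest
of the paper we therefore replace $g_\sigma$ by
\[
g=1-q,\qquad q=\sum_j\sigma_jz_j^2,
\]
and write $D(\sigma)$ and $\lambda_d(\sigma)$.

If some $\sigma_j\geq1$, then $D(\sigma)=\infty$ by Remark~\ref{rem:CS}. If
$\sigma=0$, the map $z^{\otimes d}$ realizes every degree. If
$0<\sigma_1<1$ and the other parameters vanish, then $D(\sigma)=2$: in
Theorem~\ref{thm:pencil}, take
\[
h=\begin{pmatrix}1\\ \sqrt{\sigma_1}\,z_1\end{pmatrix},\qquad
A_1=\sqrt{\sigma_1}\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
A_2=\cdots=A_n=0.
\]
When at least two parameters are positive, $g$ is irreducible. The substitution
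$z\mapsto\sqrt t\,z$ then gives
\begin{equation}\label{eq:scaling}
\lambda_d(t\sigma)=\lambda_d(\sigma)/t,\qquad t>0.
\end{equation}

\begin{lemma}[Monotonicity]\label{lem:monotone}
Assume $\sigma_1,\sigma_2>0$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $0<t_j\leq1$, then $D(t_1\sigma_1,\ldots,t_n\sigma_n)\leq D(\sigma)$.
\item If $n\geq3$, then $D(\sigma_1,\ldots,\sigma_{n-1})\leq D(\sigma)$, with
equality when $\sigma_n=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), substitute $z_j\mapsto\sqrt{t_j}\,z_j$ in the pencil criterion.

For the inequality in (2), assume $D(\sigma)<\infty$. Let $h$ have least degree
among the columns that are contractive and nonzero modulo $g$. Suppose that the
irreducible quadratic $g'=g|_{z_n=0}$ divides $h|_{z_n=0}$, with quotient $b$.
Then $h-gb=z_nh'$ with $\deg h'<\deg h$. Since $g$ is irreducible, $h'$ is
contractive with the same pencil, and it is nonzero modulo $g$. This
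contradicts minimality. Hence $h|_{z_n=0}$ satisfies the criterion for $g'$.
When $\sigma_n=0$, the reverse inequality follows by taking $A_n=0$.
\end{proof}

\begin{remark}
Every quadratic denominator reduces to this family. Let $g$ be an irreducible
quadratic with no zero on $\overline{\B^n}$. After homogenization, the pencil
in Theorem~\ref{thm:pencil} may be any $\sum_{j=0}^nz_jM_j$ with
$M_0M_0^*-\sum_{j\geq1}M_jM_j^*>0$; multiply by $M_0^{-1}$ to recover the
stated form. This condition is invariant under $U(1,n)$. Thus $D(g)$ is
unchanged when the quadric $\{g=0\}$ is moved by an automorphism of the ball.
As in \cite{L}, moving a minimum point of $|g|/(1-r)$ to the origin removes the
linear terms, and a unitary change then gives a multiple of some $g_\sigma$. A
reducible quadratic without zeros on $\overline{\B^n}$ has $D=2$, realized by a
tensor product of two automorphisms.
\end{remark}

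\section{The sharp regions in two variables}\label{sec:two}

In view of \eqref{eq:scaling}, the task is to locate the curve $\lambda_d=1$.
We show that it is the curve $\nu=d$. The parametrization below is the one
behind Jacobi's proof of Poncelet's theorem. Standard facts about elliptic
functions are taken from \cite[Chapter~XXII]{WW}.

Assume $1>\sigma_1\geq\sigma_2>0$. Consider the Jacobi functions with modulus
$\kappa\in[0,1)$ given by $\kappa^2=1-c_2^2/c_1^2$, and with quarter periods
$\bK$ and $i\bK'$. Define $a\in(0,\bK)$ by $\cn a=\sigma_2$. Then
$\dn a=\sigma_2/\sigma_1$. The substitution $t=c_2\tan\varphi$ in \eqref{eq:nu}
gives
\begin{equation}\label{eq:nuK}
c_1\int_0^\infty\omega=\bK,\qquad c_1\int_0^1\omega=a,\qquad\nu=\frac{\bK}{a}.
\end{equation}

\begin{lemma}\label{lem:nu}
The function $\nu$ is continuous and strictly increasing in each variable, and
$\nu(t,t)=\pi/(2\arccos t)$. If $\sigma_1\to1$ with $\sigma_2$ fixed, then
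\[
\nu(\sigma_1,\sigma_2)\sim
\frac{\log\bigl(1/(1-\sigma_1)\bigr)}{2\arccosh(1/\sigma_2)}.
\]
\end{lemma}

\begin{proof}
Continuity is clear. Increasing $c_j$ multiplies $\omega$ by a strictly
increasing function of $t$, and so increases
$\nu-1=\int_1^\infty\omega\big/\int_0^1\omega$. The diagonal value is
\eqref{eq:nuK} with $\kappa=0$. As $\sigma_1\to1$, we have
$\bK\sim\log(c_1/c_2)\sim\frac12\log\frac1{1-\sigma_1}$, while
$a\to\int_0^1(t^2+c_2^2)^{-1/2}dt=\arccosh(1/\sigma_2)$.
\end{proof}

The real points of $\{g=0\}$ form an ellipse $\cE$ lying outside the closed
unit disc. It is parametrized bijectively by
\[
x(u)=\Bigl(\frac{\sn u}{\sqrt{\sigma_1}},\frac{\cn u}{\sqrt{\sigma_2}}\Bigr),
\qquad u\in\R/4\bK\Z,
\]
and $x(u+2\bK)=-x(u)$. Restriction to $\cE$ identifies $U_m$ with the
trigonometric polynomials of degree at most $m$ in the eccentric angle. Thus
$\dim U_m=2m+1$, and a nonzero element has at most $2m$ zeros on $\cE$, counted
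with multiplicity. We regard a form $\sum\pm|f_i|^2$ as the kernel
$\sum\pm f_i(x)\overline{f_i(y)}$ on $\cE\times\cE$. In particular, $r$ becomes
$x\cdot y$.

The addition formula $\cn u\cn v+\sn u\sn v\dn(u-v)=\cn(u-v)$ gives
\begin{equation}\label{eq:polar}
x(v\pm a)\cdot x(v)=1.
\end{equation}
Hence the line $\{x:x\cdot x(v)=1\}$ crosses $\cE$ exactly at the two points
$x(v\pm a)$. Since $x(v)\cdot x(v)>1$, it follows that
\begin{equation}\label{eq:sign}
x(u)\cdot x(v)<1\qquad\text{for }a<u-v<4\bK-a.
\end{equation}
When $\nu=d$, the sequence $x(ja)$ closes after $4d$ steps. This closed polygon
produces the extremal form.

\begin{proposition}\label{prop:poncelet}
If $\nu(\sigma_1,\sigma_2)=d$ for an integer $d\geq2$, then
$\lambda_d(\sigma)=1$.
\end{proposition}

\begin{proof}
Here $a=\bK/d$. Define two real binary forms of degree $d$ by
\[
p(x)=\prod_{j=0}^{d-1}\det\bigl(x,x(2ja)\bigr),\qquad
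\tilde p(x)=\prod_{j=0}^{d-1}\det\bigl(x,x((2j+1)a)\bigr).
\]
Each has $2d$ simple zeros on $\cE$. Those of $p$ are at the even multiples of
$a$, and those of $\tilde p$ are at the odd multiples.

We first construct the form $X$. Put $f(u)=p(x(u))/\tilde p(x(u))$; this is the
classical transformation of order $d$. We claim that
\begin{equation}\label{eq:involution}
f(u)f(u+a)=-\gamma\qquad\text{for a constant }\gamma>0.
\end{equation}
If $\kappa=0$, then $f$ is a real multiple of $\tan(du)$ and the claim is
clear. Suppose $\kappa>0$. The function $\sn/\cn$ is elliptic of order two with
periods $2\bK$ and $4i\bK'$. For real $v$, it takes the same value at the
incongruent points $v$ and $2i\bK'-v$. Since $f$ is a rational function of
$\sn/\cn$, its zeros are the points of $2a\Z+2i\bK'\Z$, its poles are their
translates by $a$, and all are simple. Thus $f(u)f(u+a)$ is an elliptic
function without zeros or poles, hence a nonzero constant. The constant is
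negative because $f$ changes sign on $\R$ exactly at the multiples of $a$.

Set $K=|p|^2+\gamma|\tilde p|^2$. By \eqref{eq:involution}, $K(\,\cdot\,,x(v))$
vanishes at $x(v\pm a)$. By \eqref{eq:polar}, the quotient
\[
X(x,y)=\frac{p(x)p(y)+\gamma\,\tilde p(x)\tilde p(y)}{x\cdot y-1}
\]
therefore belongs to $U_{d-1}$ as a function of either variable, with the other
fixed. Interpolation in $x$ at $2d-1$ points shows that it is a trigonometric
polynomial jointly in both variables. It is real and symmetric. Hence
$X\in\Herm(U_{d-1})$ and $(r-1)X=K\succeq0$.

We next prove that $X\succ0$. Let $y_j=x(2ja)$, $0\leq j<2d$, be the zeros of
$p$. Any $2d-1$ of the evaluations at these points form a basis of the dual of
$U_{d-1}$. There is consequently one relation among all $2d$ of them, with no
zero coefficient. A real trigonometric polynomial of degree $d-1$ vanishing at
all the points except two consecutive ones has the same sign at those two. The
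coefficients therefore alternate, and the relation is
\[
\sum_j(-1)^jw_j\,\phi(y_j)=0\qquad(\phi\in U_{d-1}),\qquad w_j>0.
\]
It follows that the symmetric matrix
\[
M_{ij}=(-1)^{i+j}w_iw_jX(y_i,y_j)
=\frac{\gamma\,w_iw_j\,|\tilde p(y_i)\tilde p(y_j)|}{y_i\cdot y_j-1}
\]
has zero row sums. The second equality holds because $\tilde p(y_j)$ alternates
in sign. By \eqref{eq:sign}, all off-diagonal entries of $M$ are negative.
Therefore
\[
\sum_{i,j}M_{ij}t_i\bar t_j=\sum_{i<j}|M_{ij}|\,|t_i-t_j|^2,
\]
so $M$ is positive semidefinite of rank $2d-1$. The evaluation map
$U_{d-1}\to\C^{2d}$ is injective and $\dim U_{d-1}=2d-1$. Hence $X\succ0$.

Finally, the zeros of $p$ and $\tilde p$ interlace. Every nontrivial real
combination of them is thus a nonzero function with at least $2d$ zeros on
$\cE$, and does not lie in $U_{d-1}$. Taking real and imaginary parts shows
that the range of $K$ meets $U_{d-1}$ only in $0$. Lemma~\ref{lem:test} now
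applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Since $\deg g=2$ and $\nu>1$, we may assume $d\geq2$. By Lemma~\ref{lem:nu},
$\nu(t\sigma)$ increases continuously from $1$ to $\infty$ as $t$ runs over
$(0,1/\sigma_1)$. Let $t$ be the unique value with $\nu(t\sigma)=d$.
Proposition~\ref{prop:poncelet} and \eqref{eq:scaling} give
$\lambda_d(\sigma)=t$, and $t>1$ exactly when $\nu(\sigma)<d$. The theorem
follows from Corollary~\ref{cor:eigenvalue} and Theorem~\ref{thm:pencil}(3).
\end{proof}

\begin{remark}
Write $\cd=\cn/\dn$, so that $(\sigma_1,\sigma_2)=(\cd a,\cn a)$. The
duplication formulas give
\[
\cn2a=\frac{\sigma_1^2+\sigma_2^2-1}{1+\sigma_1^2-\sigma_2^2},\qquad
\cd2a=\frac{\sigma_1^2+\sigma_2^2-1}{1-\sigma_1^2+\sigma_2^2}.
\]
Thus $2a>\bK$ exactly when $\cn^2a+\cd^2a<1$, which is the region for $d=2$.
When $2a<\bK$, applying this to $2a$ gives \eqref{eq:four}; when $2a\geq\bK$,
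\eqref{eq:four} holds trivially. For $d=3$, the left side of \eqref{eq:known}
is $\sn a+\cn(\bK-a)$, and the boundary curve of \cite{Seven} is the trisection
identity $\sn(\bK/3)+\cn(2\bK/3)=1$.
\end{remark}

\section{Degree three in arbitrary dimension}\label{sec:three}

We now fix $d=3$ and let $n$ be arbitrary. The block decomposition of the
cubics used below comes from \cite[Section~6]{Seven}. The sufficiency of
\eqref{eq:three} can also be read off from the block inequality there, by
scaling its parameters to zero. The new points are necessity and the existence
of an optimal $s$. The latter is a Collatz--Wielandt statement of the kind
studied in nonlinear Perron--Frobenius theory \cite{LN}, and we prove it
directly.

\begin{lemma}\label{lem:PF}
Assume that all $\sigma_j$ are positive. There is $s\in(0,\infty)^n$, unique up
to scaling, at which all the $f_i$ have the same value $\theta$. For every
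$s'\in(0,\infty)^n$,
\begin{equation}\label{eq:CW}
\min_if_i(s')\leq\theta\leq\max_if_i(s').
\end{equation}
\end{lemma}

\begin{proof}
The $f_i$ are homogeneous of degree zero. Let $I$ be a nonempty proper set of
indices, with complement $J$. Multiplying the entries $s_i$, $i\in I$, by a
common factor less than one strictly decreases $f_i$ for every $i\in I$.

Put $S=\sum_l\sigma_l^2$, $S_J=\sum_{j\in J}\sigma_j^2$, and
$R=3S/\min_l\sigma_l^2$. If $s_i\geq Rs_j$ for all $i\in I$ and $j\in J$, then
for all such $i,j$,
\[
f_i(s)\geq\sigma_i^2+S_J-\frac{2S}R>S_J+\frac S{2R}\geq f_j(s).
\]
Now sort the entries of an arbitrary $s$. If the ratio of two consecutive
entries exceeds $R$, scale down all entries above the gap until that ratio
equals $R$. By the preceding observations this lowers $\max_if_i$, and the
other consecutive ratios are unchanged. Thus the infimum of $\max_if_i$ may be
taken over a set that is compact modulo scaling, and it is attained at some
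$s$. At this point all the $f_i$ are equal. Otherwise, slightly scaling down
the entries with maximal $f_i$ would lower the maximum.

Given $s'$, let $i$ maximize $s_i'/s_i$. Then $s'_j/s'_i\leq s_j/s_i$ for all
$j$, so $f_i(s')\geq f_i(s)=\theta$. The inequality is strict unless $s'$ is
proportional to $s$. An index minimizing $s_i'/s_i$ gives the reverse
inequality in the same way. This proves \eqref{eq:CW} and uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Assume first that all $\sigma_j$ are positive. Take $s$ and $\theta$ from
Lemma~\ref{lem:PF}, and put $\lambda=\theta^{-1/2}$. We show that
$\lambda_3(\sigma)=\lambda$.

Let $\cH_m$ be the space of homogeneous polynomials of degree $m$. The natural
map $\cH_m\oplus\cH_{m-1}\to U_m$ is onto because $q\equiv1$. It is injective
because the highest and lowest degrees in a nonzero multiple of $1-q$ differ by
at least two. Inside $U_3=\cH_3\oplus\cH_2$, the subspace $U_2$ is
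$q\cH_1\oplus\cH_2$.

Put $Y=\sum_is_i|z_i|^2$ and $X=rY+\lambda Y$. Then $X\succ0$ on
$U_2\cong\cH_2\oplus\cH_1$, and modulo $g$,
\[
(r-\lambda)X=r^2Y-\lambda^2|q|^2Y=:K\in\Herm(\cH_3).
\]
Expanding gives
\[
K=\sum_iK_i+\sum_{i<j<l}2(s_i+s_j+s_l)|z_iz_jz_l|^2,
\]
where
\[
K_i=s_i|z_i^3|^2+\sum_{j\neq i}(s_i+2s_j)|z_iz_j^2|^2-\lambda^2s_i|z_iq|^2.
\]
The summands of $K$ involve disjoint sets of monomials. In the basis
$(z_iz_j^2)_{j=1}^n$, the form $K_i$ has matrix $\Delta_i-\lambda^2s_ivv^*$.
Here $\Delta_i$ is positive diagonal, and $v=(\sigma_1,\ldots,\sigma_n)^t$
represents $z_iq$. We have
\[
\lambda^2s_i\,v^*\Delta_i^{-1}v=\lambda^2f_i(s)=1.
\]
By the Cauchy--Schwarz inequality, $K_i\succeq0$. Its matrix annihilates
$\Delta_i^{-1}v$, which is not orthogonal to $v$. So $z_iq$ is not in the range
of $K_i$. Hence $K\succeq0$, and its range meets $U_2$ only in $0$.

Lemma~\ref{lem:test} gives $\lambda_3(\sigma)=\theta^{-1/2}$. By
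Corollary~\ref{cor:eigenvalue} and Theorem~\ref{thm:pencil}, a reduced pointed
map of degree three exists exactly when $\theta<1$. By Lemma~\ref{lem:PF}, this
is equivalent to the solvability of \eqref{eq:three}.

It remains to allow zero parameters. If $\sigma_i=0$, then $s_i$ occurs only in
$f_i$, and $f_i\to0$ as $s_i\to0$. Such indices do not affect the solvability
of \eqref{eq:three}. By Lemma~\ref{lem:monotone}, they do not affect $D$
either, as long as two positive parameters remain. If at most one parameter is
positive, both conditions reduce to $\max_j\sigma_j<1$ by
Section~\ref{sec:quadrics}.
\end{proof}

When the parameters take only two values, $s$ can be eliminated. Write
$t_+=\max\{t,0\}$.

\begin{corollary}
Suppose that $l$ of the numbers $\sigma_j^2$ equal $\alpha>0$ and the other $m$
equal $\beta>0$, where $l,m\geq1$. Put $u=1-(l+2)\alpha/3$ and
$v=1-(m+2)\beta/3$. Then $g_\sigma$ occurs in degree three if and only if
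\[
u>0,\qquad v>0,\qquad(m\beta-u)_+\,(l\alpha-v)_+<4uv.
\]
\end{corollary}

\begin{proof}
By uniqueness, the vector $s$ of Lemma~\ref{lem:PF} is constant on each group.
It therefore suffices to test vectors equal to $t>0$ on the first group and $1$
on the second. For these, \eqref{eq:three} reads $m\beta t/(t+2)<u$ and
$l\alpha/(1+2t)<v$. Eliminating $t$ gives the stated condition.
\end{proof}

\section{Higher dimension and higher degree}\label{sec:higher}

It remains to let both $n$ and $d$ be large. We first treat equal parameters,
where the extremal form is a Christoffel--Darboux kernel. Such kernels play a
similar role in the linear programming bounds for spherical codes \cite{KL}. For
$n=2$, the resulting bound is a relative of Meissner's theorem \cite{M} on
multiples of a real quadratic with nonnegative coefficients.

\begin{proposition}\label{prop:gegenbauer}
For $d\geq2$, we have $\lambda_d(1,\ldots,1)=\xi_{n,d}$.
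\end{proposition}

\begin{proof}
Here the real points of $\{g=0\}$ form the unit sphere of $\R^n$. Restriction
identifies $U_m$ with $\mathcal Y_0\oplus\cdots\oplus\mathcal Y_m$, where
$\mathcal Y_j$ is the space of spherical harmonics of degree $j$. As in
Section~\ref{sec:two}, $r$ becomes the kernel $t=x\cdot y$.

Let $G_j$ be the orthonormal polynomials for the weight $(1-t^2)^{(n-3)/2}$,
with positive leading coefficients. By the addition theorem for spherical
harmonics, $G_j(x\cdot y)$ is a positive multiple of the reproducing kernel of
$\mathcal Y_j$. It is thus a positive semidefinite form with range
$\mathcal Y_j$. With $\xi=\xi_{n,d}$, the Christoffel--Darboux formula
\cite[Theorem~3.2.2]{Sz} gives
\[
(t-\xi)\sum_{j=0}^{d-1}G_j(\xi)G_j(t)=c\,G_{d-1}(\xi)\,G_d(t),\qquad c>0.
\]
By interlacing of zeros, $G_j(\xi)>0$ for $j<d$. The sum on the left is
therefore positive definite on $U_{d-1}$. The right side is positive
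semidefinite with range $\mathcal Y_d$. Apply Lemma~\ref{lem:test}.
\end{proof}

To pass to unequal parameters, we substitute one pencil into another.

\begin{lemma}[Composition]\label{lem:composition}
Let $n\geq3$, and let $\sigma_1,\ldots,\sigma_n,\tau$ be positive. Then
\[
D(\sigma_1,\ldots,\sigma_n)\leq
D(\sigma_1,\tau)+D(\sigma_2/\tau,\ldots,\sigma_n/\tau)-1.
\]
\end{lemma}

\begin{proof}
Call the two degrees on the right $d_1$ and $d_2$, and assume that they are
finite. Put $w=(z_2,\ldots,z_n)$ and $q'(w)=\sum_{j\geq2}\sigma_jz_j^2$.
Theorem~\ref{thm:pencil} gives a column $h(z_1,u)$ of degree at most $d_1-1$.
After homogenization, it also gives a homogeneous column $H(u,w)$ of degree
$d_2-1$. They satisfy
\begin{align*}
h&=(z_1A_1+uA_2)h&&\text{on the conic }\sigma_1z_1^2+\tau u^2=1,\\
uH&=\sum_{j\geq2}z_jB_jH&&\text{on the cone }\tau u^2=q'(w),
\end{align*}
where $A_1A_1^*+A_2A_2^*<I$ and $\sum B_jB_j^*<I$. Let $W$ be the set of points
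$(z_1,u,w)$ satisfying both equations. On $W$,
\begin{equation}\label{eq:composed}
h\otimes H=\Bigl(z_1A_1\otimes I+\sum_{j\geq2}z_jA_2\otimes B_j\Bigr)(h\otimes H).
\end{equation}
This pencil does not involve $u$. It is strictly contractive because
$A_1A_1^*\otimes I+A_2A_2^*\otimes\sum B_jB_j^*<I$.

The column $h\otimes H$ does not vanish identically on $W$. Indeed, choose
$(z_1,u)$ on the conic with $u\neq0$ and $h\neq0$. Then choose $w'$ with
$q'(w')=\tau$ and $H(1,w')\neq0$, and take $w=uw'$.

Reduce $h\otimes H$ modulo $\tau u^2-q'(w)$ to the form $h_0(z)+uh_1(z)$. Both
$h_0$ and $h_1$ have degree at most $d_1+d_2-2$. The set $W$ projects onto
$\{g=0\}$ and is invariant under $u\mapsto-u$, and $u\neq0$ over a dense subset
of $\{g=0\}$. Taking even and odd parts in \eqref{eq:composed} shows that the
pencil fixes both $h_0$ and $h_1$ on $\{g=0\}$. At least one of them does not
vanish identically there. Since $g$ is irreducible, Theorem~\ref{thm:pencil}
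gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
For equal parameters, Proposition~\ref{prop:gegenbauer} and \eqref{eq:scaling}
give $\lambda_d(\sigma)=\xi_{n,d}/\sigma_1$. Corollary~\ref{cor:eigenvalue}
proves (1).

Write $\nu=\nu(\sigma_1,\sigma_2)$. Lemma~\ref{lem:monotone} and
Theorem~\ref{thm:two} give $D(\sigma)\geq D(\sigma_1,\sigma_2)>\nu$. For the
upper bounds, Lemma~\ref{lem:monotone} lets us delete the zero parameters and
then assume $\sigma_2=\cdots=\sigma_n$. If only two variables remain, (2) and
(3) follow from Theorem~\ref{thm:two} and Lemma~\ref{lem:nu}. So let $n\geq3$.

For fixed $m\geq2$, the sequence $d\arccos\xi_{m,d}$ converges to the first
positive zero of the Bessel function $J_{(m-3)/2}$ \cite[Theorem~8.1.2]{Sz}.
Hence (1), applied in $n-1$ variables, gives
\[
D(t,\ldots,t)\leq C_n'(1-t^2)^{-1/2},\qquad0<t<1.
\]
Fix $\eta>1$, and define $\tau\in(\sigma_2,1)$ by
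$\tau/\sqrt{1-\tau^2}=\eta c_2$. Replacing $c_2$ by $\eta c_2$ multiplies
$\omega$ by a factor between $1/\eta$ and $1$. Thus
$\nu(\sigma_1,\tau)\leq\eta\nu$. A direct calculation gives
$1-\sigma_2^2/\tau^2=(1-\eta^{-2})(1-\sigma_2^2)$.
Lemma~\ref{lem:composition} and Theorem~\ref{thm:two} now yield
\begin{equation}\label{eq:upper}
D(\sigma)\leq\eta\nu+\frac{C_n'}{\sqrt{(1-\eta^{-2})(1-\sigma_2^2)}}.
\end{equation}
By Lemma~\ref{lem:nu},
\[
\frac1{\sqrt{1-\sigma_2^2}}\leq\frac\pi{2\arccos\sigma_2}
=\nu(\sigma_2,\sigma_2)\leq\nu.
\]
Taking $\eta=2$ in \eqref{eq:upper} proves (2). If $\sigma_1\to1$ with
$\sigma_2$ fixed, then $\nu\to\infty$, and \eqref{eq:upper} gives
$\limsup D(\sigma)/\nu\leq\eta$ for every $\eta>1$. Hence $D(\sigma)\sim\nu$,
and (3) follows from Lemma~\ref{lem:nu}.
\end{proof}

Thus, in every dimension, the least degree grows like $(1-\sigma_1)^{-1/2}$
when the two largest parameters are equal. It grows only logarithmically when
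$\sigma_1$ alone approaches one.

\end{document}
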